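\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\e}{\varepsilon}
\newcommand{\oF}{\overline F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\textsc{Heterogeneous membranes with a full Cosserat field: $\Gamma$-limit and nonlocality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\textbf{Abstract.} The membrane limit of a hyperelastic film with measurable heterogeneity is computed, keeping the whole dependence of the Cosserat vector upon the transverse variable. For growth exponents $p<3$, the material may be incompressible, or its energy may blow up as the Jacobian vanishes. The limit is then shown to be nonlocal even for homogeneous materials, which proves a conjecture of Bouchitt\'e, Fonseca and Mascarenhas. Among frame indifferent materials with one nondegenerate well, nonlocality holds in the incompressible case, and whenever the elasticity tensor lies outside an explicit seven-parameter family. That family contains no isotropic tensor, and it cannot be reduced.
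\end{small}

\section{Introduction}

This article deals with the zero-thickness limit of a hyperelastic film whose properties vary in all three directions. For energies with standard $p$-growth, Babadjian and Francfort \cite{BF} identified that limit as a functional of the mid-plane deformation and of the transverse \emph{average} of the Cosserat vector. We strengthen their result in two respects. The Cosserat vector is retained in full, and, if $p<3$, the energy may incorporate a constraint on the Jacobian. We then show that the resulting functional is, as a rule, not local.

The variational derivation of membrane models goes back to Le Dret and Raoult \cite{LR}. Transverse heterogeneity was added in \cite{BFF}, and the averaged Cosserat vector in \cite{BFM1}. The full Cosserat vector was studied by Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM2} for homogeneous materials with $p$-growth. They conjectured that the limit can be nonlocal. For heterogeneous materials, Kreisbeck and Rindler \cite{KR} proved upper and lower bounds, which match for instance in the convex case, and they left the question of locality open. Nonlocal limits have been exhibited in the presence of a second gradient term \cite{DFL}, and by Kreisbeck and Kr\"omer \cite{KK} in the presence of a heterogeneity that oscillates as the thickness vanishes. To our knowledge, the original conjecture has remained open. As for Jacobian constraints, membrane models were derived for homogeneous materials in \cite{AM} and \cite{CD}; see \cite{NPP} for a recent Young measure version. There the limit density comes from a two-dimensional relaxation, a reduction which is lost when the material varies across the thickness.

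Our lower bound is obtained from the theorem of \cite{BF} by convex duality. The constraint is handled with the Jacobian correction of Koumatos, Rindler and Wiedemann \cite{KRW}. As in \cite{KK}, nonlocality reflects the fact that different layers would like to use incompatible microstructures. We measure this incompatibility to second order near the energy well, by means of the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} and of Pipkin's wrinkling construction \cite{Pip}.

Let $\omega\subset\R^2$ be a bounded Lipschitz domain, $I:=(0,1)$ and $\Omega:=\omega\times I$. After the usual dilation, the energy per unit thickness of the film $\omega\times(0,\e)$ is
$$J_\e(u):=\int_\Omega W(x;D_\e u)\,dx,\qquad D_\e u:=\Big(D_\alpha u\,\Big|\,\frac1\e D_3u\Big),\qquad u\in W^{1,p}(\Omega;\R^3).$$
Loads of order $1/\e$ with zero resultant on each transverse fibre perform a work of the form $\int_\Omega g\cdot\e^{-1}D_3u\,dx$. Unless $g$ is independent of $x_3$, they detect more than the average of the Cosserat vector $\e^{-1}D_3u$.

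We fix $1<p<\infty$ and a lower semicontinuous function $\theta:\R\to[0,+\infty]$ with $\theta(1)<+\infty$. \emph{If $p\ge3$, we require that $\theta\equiv0$.} The density $W:\Omega\times\M^{3\times3}\to[0,+\infty]$ is measurable in $x$. For a.e.\ $x$, it is continuous on $\mathcal D:=\{F:\theta(\det F)<+\infty\}$ and satisfies, for some $\beta>0$ and all $F$,
\begin{equation}\label{H}
\frac1\beta\big(|F|^p+\theta(\det F)\big)-\beta\le W(x;F)\le\beta\big(1+|F|^p+\theta(\det F)\big).
\end{equation}
These assumptions are in force throughout. The choice $\theta\equiv0$ is the setting of \cite{BF}. With $p=2$, compressible neo-Hookean materials correspond to $\theta(s)=(s-1)^2+|\log s|$ for $s>0$ and $\theta=+\infty$ otherwise. Incompressible materials correspond to $\theta=+\infty$ outside $\{1\}$.

The second section establishes the $\Gamma$-convergence result (Theorem \ref{main}). The third one settles the question of locality (Theorem \ref{nonloc}). In the fourth, both models of \cite{BF} are recovered under the weaker hypothesis (\ref{H}).

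We write $x=(x_\alpha,x_3)$, $Q':=(0,1)^2$, and $F=(\oF|z)$ with $\oF\in\M^{3\times2}$ and $z\in\R^3$. Functions on $\omega$ or on $I$ are also regarded as functions on $\Omega$, and vectors of $\R^3$ as constant functions. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Membrane model with a full Cosserat field}

We say that $u_\e\to(u,b)$ if
$$u_\e\to u\ \text{ in }L^p(\Omega;\R^3)\qquad\text{and}\qquad\e^{-1}D_3u_\e\rightharpoonup b\ \text{ in }L^p(\Omega;\R^3).$$
By (\ref{H}), any sequence which is bounded in $L^p$ and has bounded energy admits a subsequence converging in this sense, with $u\in W^{1,p}(\omega;\R^3)$. Set
$$V(x;F):=\cQ W(x;F):=\inf\Big\{\int_{(0,1)^3}W(x;F+D\phi(y))\,dy:\ \phi\in W^{1,p}_0((0,1)^3;\R^3)\Big\}.$$
For a.e.\ $x_0\in\omega$, all $\oF\in\M^{3\times2}$ and all $b\in L^p(I;\R^3)$, define
\begin{equation}\label{cell}
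\begin{split}
\cW(x_0;\oF,b):=\inf_{L>0,\,\varphi}\Big\{&\int_{Q'\times I}V(x_0,x_3;\oF+D_\alpha\varphi\,|\,LD_3\varphi)\,dx:\ \varphi\in W^{1,p}(Q'\times I;\R^3),\\
&\varphi(\cdot,x_3)\ Q'\text{-periodic},\ \ L\int_{Q'}D_3\varphi\,dx_\alpha=b(x_3)\ \text{ for a.e. }x_3\Big\}.
\end{split}
\end{equation}

Three published results will be used. Below, $U\subset\R^3$ is a bounded Lipschitz domain, and a \emph{standard} integrand is a Carath\'eodory function $f$ with $c|F|^p-C\le f(x;F)\le C(1+|F|^p)$.

\begin{itemize}
\item[(A)] (\cite{AF}; \cite{Dac}, Chapter 9.) If $f$ is standard, then $\cQ f$ is standard and quasiconvex. Each $u\in W^{1,p}(U;\R^3)$ is the $L^p$-limit of maps $u_k\in u+W^{1,p}_0$ with $\int_Uf(x;Du_k)\to\int_U\cQ f(x;Du)$.

\item[(B)] (\cite{KRW}, Proposition 4.5 and Section 5.) Let $1<p<3$, $u\in W^{1,p}(U;\R^3)$, and let $d$ be measurable with $|d|^{p/3}\in L^1(U)$. There exists $v\in u+W^{1,p}_0$ with $\det Dv=d$ a.e.\ and
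$$\int_U|Dv-Du|^p\le C\int_U|\det Du-d|^{p/3}.$$
Here $C$ depends neither on $u$ nor on $d$. (It comes from a laminate estimate which, by homogeneity, is uniform in the prescribed determinant.)

\item[(C)] (\cite{BF}, Theorem 2.3.) If $f$ is standard on $\Omega$, $u\in W^{1,p}(\omega;\R^3)$ and $u_\e\to u$ in $L^p$, then
$$\liminf_{\e\to0}\int_\Omega f(x;D_\e u_\e)\,dx\ge\int_\omega\underline f(x_\alpha;D_\alpha u)\,dx_\alpha.$$
Here $\underline f(x_0;\oF)$ is the infimum of $\int_{Q'\times I}f(x_0,x_3;\oF+D_\alpha\varphi|LD_3\varphi)$ over $L>0$ and $\varphi\in W^{1,p}$ vanishing on $\partial Q'\times I$.
\end{itemize}

We first dispose of the constraint. Related relaxation results are proved in \cite{KRW}; the point here is that $W$ may blow up.

\begin{prop}\label{relax}
Let $W$ satisfy the above assumptions with $U$ in place of $\Omega$. Then $V$ is standard and quasiconvex, and $0\le V\le W$. For each $u\in W^{1,p}(U;\R^3)$ there exist $v_k\in u+W^{1,p}_0$ such that $v_k\rightharpoonup u$ in $W^{1,p}$ and
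$$\limsup_{k\to\infty}\int_UW(x;Dv_k)\,dx\le\int_UV(x;Du)\,dx.$$
\end{prop}

\begin{proof}
If $\theta\equiv0$, this is (A). Assume therefore that $p<3$, and set
$$W_k(x;F):=\inf_{G\in\mathcal D}\big\{W(x;G)+k|F-G|^p\big\},\qquad k\ge1.$$
The infimum may be restricted to a countable dense subset of $\mathcal D$, and $W_k^{1/p}$ is Lipschitz in $F$. Since $\Id\in\mathcal D$, the $W_k$ form an increasing sequence of standard integrands, with $c|F|^p-\beta\le W_k\le W$.

Applying (B) to an affine map with $d=1$, we find for each $F$ a test function $\phi$ with $\det(F+D\phi)=1$ and $\int|D\phi|^p\le C(1+|F|^p)$. Thus $\cQ W_k\le C(1+|F|^p)$, uniformly in $k$. It follows that $\widetilde V:=\sup_k\cQ W_k$ is standard and quasiconvex, and $0\le\widetilde V\le W$. We prove the approximation property with $\widetilde V$ in place of $V$.

\textit{Step 1.} By (A), choose $u_k\in u+W^{1,p}_0$ with $u_k\to u$ in $L^p$ and $\int W_k(x;Du_k)\le\int\widetilde V(x;Du)+1/k$. Then choose a measurable, countably valued $G_k:U\to\mathcal D$ such that
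$$W(x;G_k)+k|Du_k-G_k|^p\le W_k(x;Du_k)+1/k.$$
The sequences $\{Du_k\}$ and $\{G_k\}$ are bounded in $L^p$, their difference tends to $0$ in $L^p$, and $f_k:=W(\cdot;G_k)$ satisfies
\begin{equation}\label{fk}
\limsup_{k\to\infty}\int_Uf_k\le\int_U\widetilde V(x;Du).
\end{equation}

\textit{Step 2.} We claim that $\{f_k\}$ is equi-integrable. If not, then along a subsequence $\int_{E_k}f_k\ge\delta>0$ for some sets with $|E_k|\to0$. We may assume that $\{Du_k\}$ generates a Young measure $\{\mu_x\}$, which is then also generated by $\{G_k\chi_{U\setminus E_k}\}$. Jensen's inequality for gradient Young measures \cite{KP} yields
$$\liminf_{k\to\infty}\int_{U\setminus E_k}f_k\ge\int_U\int\widetilde V(x;F)\,d\mu_x(F)\,dx\ge\int_U\widetilde V(x;Du).$$
This contradicts (\ref{fk}).

\textit{Step 3.} Apply (B) to $u_k$ with $d=\det G_k$. We obtain $v_k\in u+W^{1,p}_0$ with $\det Dv_k=\det G_k$ and, by H\"older's inequality,
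$$\int_U|Dv_k-Du_k|^p\le C\int_U(|Du_k|+|G_k|)^{2p/3}|Du_k-G_k|^{p/3}\to0.$$
Hence $v_k\rightharpoonup u$, and $Dv_k-G_k\to0$ in $L^p$. The two determinants being equal, (\ref{H}) and Step 2 show that $\{W(\cdot;Dv_k)\}$ is equi-integrable.

Outside a set of measure $C/M$, both $G_k$ and $Dv_k$ lie in the compact set $\{|F|^p+\theta(\det F)\le M\}$, on which $W(x;\cdot)$ is uniformly continuous. Thus $W(\cdot;Dv_k)-f_k\to0$ in measure, hence in $L^1$, and (\ref{fk}) gives the approximation property.

Finally, this property, applied to the frozen integrand $W(x_0;\cdot)$ and to an affine map, shows that $V\le\widetilde V$. The reverse inequality holds because $\widetilde V\le W$ is quasiconvex with $p$-growth.
\end{proof}

Being standard and quasiconvex, $V$ satisfies
\begin{equation}\label{lip}
|V(x;F)-V(x;G)|\le C(1+|F|+|G|)^{p-1}|F-G|.
\end{equation}
The basic properties of $\cW$ follow.

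\begin{prop}\label{elem}
There are integers $L_j\ge1$ and maps $\psi_j\in\mathcal C^\infty(\R^2\times\overline I;\R^3)$, $Q'$-periodic with zero mean on $Q'$ for each $x_3$, such that $\psi_1=0$ and, with $G_j:=(D_\alpha\psi_j|L_jD_3\psi_j)$,
\begin{equation}\label{count}
\cW=\inf_{j\ge1}\Phi_j,\qquad\Phi_j(x_0;\oF,b):=\int_{Q'\times I}V\big(x_0,x_3;(\oF|b(x_3))+G_j(y,x_3)\big)\,dy\,dx_3.
\end{equation}
Moreover $\cW$ is measurable in $x_0$, locally Lipschitz in $(\oF,b)$, and
\begin{equation}\label{growth}
c(|\oF|^p+\|b\|_p^p)-C\le\cW(x_0;\oF,b)\le\int_IV(x_0,x_3;\oF|b(x_3))\,dx_3\le C(1+|\oF|^p+\|b\|_p^p).
\end{equation}
\end{prop}

\begin{proof}
Subtract from $\varphi$ in (\ref{cell}) its mean on $Q'$. The infimum then bears on pairs $(L,\psi)$, where $\psi$ is periodic with zero mean on almost every slice, and this class does not depend on $(x_0,\oF,b)$. By (\ref{lip}), we may take $L$ rational and $\psi$ in a countable dense family of smooth maps. Replacing $(L,\psi)$ by $(nL,\psi(ny,x_3)/n)$ leaves the integral unchanged and makes $L$ an integer for a suitable $n$. This proves (\ref{count}), hence measurability.

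The bounds (\ref{growth}) follow from Jensen's inequality and from the choice $j=1$. Almost optimal $G_j$ are bounded in $L^p$ by $C(1+|\oF|+\|b\|_p)$, so that (\ref{lip}) gives the Lipschitz property.
\end{proof}

For $u\in W^{1,p}(\omega;\R^3)$ and $b\in L^p(\Omega;\R^3)$, we may thus define
$$\cJ(u,b):=\int_\omega\cW\big(x_\alpha;D_\alpha u(x_\alpha),b(x_\alpha,\cdot)\big)\,dx_\alpha,$$
and this functional is strongly continuous. We set $\cJ(u,b):=+\infty$ for all other $u\in L^p(\Omega;\R^3)$.

\begin{theo}\label{main}
The functionals $J_\e$ $\Gamma$-converge to $\cJ$:

i) if $u_\e\to(u,b)$, then $\liminf_{\e\to0}J_\e(u_\e)\ge\cJ(u,b)$;

ii) for all $(u,b)\in W^{1,p}(\omega;\R^3)\times L^p(\Omega;\R^3)$, there exist $u_\e\to(u,b)$ with $u_\e=u$ on $\partial\omega\times I$ and $J_\e(u_\e)\to\cJ(u,b)$.
\end{theo}

The proof rests on three lemmata. The first one is a construction, which serves for both bounds.

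\begin{lem}\label{constr}
Let $u\in W^{1,p}(\omega;\R^3)$, $b\in\mathcal C^\infty_c(\Omega;\R^3)$ and $\delta>0$. There exist smooth maps $v_\e$, vanishing near $\partial\omega\times\overline I$, such that $v_\e\to(0,b)$,
$$\int_\omega\frac1\e D_3v_\e\,dx_\alpha\to\int_\omega b\,dx_\alpha\ \text{ in }L^p(I;\R^3),\qquad\limsup_{\e\to0}\int_\Omega V(x;D_\e(u+v_\e))\,dx\le\cJ(u,b)+\delta.$$
\end{lem}

\begin{proof}
By (\ref{count}) and dominated convergence, there is a finite measurable partition $\{E_j\}$ of $\omega$ with
$$\sum_j\int_{E_j}\Phi_j(x_\alpha;D_\alpha u,b(x_\alpha,\cdot))\,dx_\alpha\le\cJ(u,b)+\delta/2.$$
Given $\eta_j\in\mathcal C_c^\infty(\omega;[0,1])$ with disjoint supports, set
$$v_\e(x):=\e\int_0^{x_3}b(x_\alpha,s)\,ds+\sum_j\e L_j\,\eta_j(x_\alpha)\,\psi_j\Big(\frac{x_\alpha}{\e L_j},x_3\Big).$$
Then, with a uniform remainder,
$$D_\e(u+v_\e)=(D_\alpha u|b)+\sum_j\eta_j(x_\alpha)\,G_j\Big(\frac{x_\alpha}{\e L_j},x_3\Big)+O(\e).$$
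Since $G_j(\cdot,x_3)$ has zero mean, the asserted convergences of $v_\e$ follow from the Riemann--Lebesgue lemma. By (\ref{lip}) and the same lemma, in its version for integrands that are measurable in $x$ and continuous and periodic in $y$, the energies converge to
$$\int_\Omega\int_{Q'}V\Big(x;(D_\alpha u|b)+\sum_j\eta_j(x_\alpha)G_j(y,x_3)\Big)\,dy\,dx.$$
This is at most $\cJ(u,b)+\delta$ if each $\eta_j$ is close enough to $\chi_{E_j}$ in measure.
\end{proof}

\begin{lem}\label{convex}
For a.e.\ $x_0$, the function $\cW(x_0;\cdot,\cdot)$ is convex on each segment $[(\oF_0,b_0),(\oF_1,b_1)]$ with $\operatorname{rank}(\oF_1-\oF_0)\le1$. In particular, it is convex in $b$.
\end{lem}

\begin{proof}
Let $\xi\in W^{1,p}_0(Q';\R^3)$. Apply Lemma \ref{constr} on $Q'$, to the frozen integrand $V(x_0,x_3;\cdot)$ and to $u=\oF x_\alpha+\xi$. The pair $L=1/\e$, $\varphi=\xi+v_\e$ is admissible in (\ref{cell}) for the profile $\int_{Q'}\e^{-1}D_3v_\e\,dx_\alpha$. By the continuity of $\cW$, we get
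\begin{equation}\label{jensen}
\cW\Big(x_0;\oF,\int_{Q'}b(y,\cdot)\,dy\Big)\le\int_{Q'}\cW\big(x_0;\oF+D_\alpha\xi(y),b(y,\cdot)\big)\,dy,
\end{equation}
first for smooth $b$ with compact support, then for all $b\in L^p(Q'\times I;\R^3)$.

Let $\oF=(1-s)\oF_0+s\oF_1$. The usual laminate provides equi-Lipschitz maps $\xi_n$ vanishing on $\partial Q'$, with $\oF+D_\alpha\xi_n=\oF_i$ on disjoint sets $A_i^n$, where $|A_0^n|\to1-s$ and $|A_1^n|\to s$. Use (\ref{jensen}) with $b(y,\cdot)=b_1$ on $A_1^n$ and $b(y,\cdot)=b_0$ elsewhere, and let $n\to\infty$.
\end{proof}

\begin{lem}\label{lower}
If $u_\e\to(u,b)$ and $u\in W^{1,p}(\omega;\R^3)$, then $\liminf_{\e\to0}\int_\Omega V(x;D_\e u_\e)\,dx\ge\cJ(u,b)$.
\end{lem}

\begin{proof}
Let $\cW^*(x_0;\oF,\cdot)$ be the Fenchel conjugate of $\cW(x_0;\oF,\cdot)$, defined on $L^{p'}(I;\R^3)$. By (\ref{growth}), it is finite and continuous, with $|\cW^*(x_0;\oF,g)|\le C(1+|\oF|^p+\|g\|_{p'}^{p'})$. It is measurable in $x_0$ by separability.

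For $g\in L^\infty(\Omega;\R^3)$, the integrand $f(x;F):=V(x;F)-g(x)\cdot Fe_3$ is standard. Each test function in (C) is admissible in (\ref{cell}) for some profile. Hence $\underline f(x_0;\oF)\ge-\cW^*(x_0;\oF,g(x_0,\cdot))$, and (C) gives
\begin{equation}\label{dual}
\liminf_{\e\to0}\int_\Omega V(x;D_\e u_\e)\,dx\ge\int_\omega\Big\{\int_Ig\cdot b\,dx_3-\cW^*\big(x_\alpha;D_\alpha u,g(x_\alpha,\cdot)\big)\Big\}\,dx_\alpha.
\end{equation}
Let $\{g_j\}\subset L^\infty(I;\R^3)$ be dense in $L^{p'}$. As $\cW$ is convex and continuous in $b$,
$$\cW(x_0;\oF,b)=\sup_j\Big\{\int_Ig_j\cdot b-\cW^*(x_0;\oF,g_j)\Big\}.$$
In (\ref{dual}), choose $g(x_\alpha,\cdot)$ to be the first among $g_1,\dots,g_n$ which maximizes the integrand. The result follows by monotone convergence as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item i) follows from coercivity, from $V\le W$ and from Lemma \ref{lower}.

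For ii), take $b_n\in\mathcal C_c^\infty(\Omega;\R^3)$ converging to $b$ in $L^p$. Let $v_\e^n$ be given by Lemma \ref{constr} for $b_n$ and $\delta=1/n$. Proposition \ref{relax}, applied on $\omega\times(0,\e)$, yields $u_\e^n\in u+v^n_\e+W^{1,p}_0$ with
$$\|u_\e^n-u-v_\e^n\|_p\le\e^2,\qquad J_\e(u_\e^n)\le\int_\Omega V(x;D_\e(u+v_\e^n))\,dx+\e.$$
Consequently
$$\lim_{n\to\infty}\limsup_{\e\to0}\Big\{\|u_\e^n-u\|_p+\|\e^{-1}D_3u_\e^n-b\|_{W^{-1,p}}+\big(J_\e(u_\e^n)-\cJ(u,b)\big)^+\Big\}=0.$$
Take a diagonal sequence. Its energy is bounded, so the convergence in $W^{-1,p}$ is weak convergence in $L^p$. Item i) completes the proof.
\end{proof}

\section{Nonlocal character of the membrane energy}

Following \cite{BFM2,KK}, we call $\cJ$ \emph{local} if there exists $f:\Omega\times\M^{3\times3}\to[0,+\infty]$ such that
$$\cJ(u,b)=\int_\Omega f(x;D_\alpha u|b)\,dx\qquad\text{for all }(u,b)\in W^{1,p}(\omega;\R^3)\times L^p(\Omega;\R^3).$$
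In this section $W$ does not depend on $x$, and we write $\cW(\oF,b)$. We assume that
\begin{equation}\label{N}
\left\{\begin{array}{l}
W(RF)=W(F)\ \text{ for all }R\in SO(3),\qquad W^{-1}(0)=SO(3),\\[1mm]
W(\exp E)=\frac12q(E)+o(|E|^2)\ \text{ as }E\to0\text{ in }\mathbb S,
\end{array}\right.
\end{equation}
where $q$ is a positive definite quadratic form on $\mathbb S$. In the \emph{compressible} case, $\mathbb S$ is the space of symmetric matrices. In the \emph{incompressible} case, $W(F)=+\infty$ unless $\det F=1$, and $\mathbb S$ is the space of traceless symmetric matrices. The associated bilinear form is denoted by $q(\cdot,\cdot)$.

For $G\in\M^{3\times3}$, let $\widehat G$ be its upper left $2\times2$ block, and set
$$\ell(G):=(G_{13}+G_{31},\ G_{23}+G_{32},\ G_{33}-G_{11}-G_{22}).$$
In the compressible case, we call $q$ \emph{exceptional} if
\begin{equation}\label{exc}
q(E)=q_2(\widehat E)+\kappa|\ell(E)|^2
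\end{equation}
for some $\kappa>0$ and some positive definite form $q_2$ on symmetric $2\times2$ matrices. These forms depend on $7$ parameters, out of the $21$ of linear elasticity.

\begin{theo}\label{nonloc}
i) Let $W$ satisfy (\ref{H}) and (\ref{N}). If $W$ is incompressible, or if it is compressible and $q$ is not exceptional, then $\cJ$ is not local.

ii) For every exceptional $q$ and every $p\ge2$, there exists $W$ satisfying (\ref{H}) with $\theta\equiv0$, and (\ref{N}) with that $q$, for which $\cJ$ is local.
\end{theo}

The map $\ell$ arises as follows. Put $N(\oF):=\oF e_1\wedge\oF e_2$, a null Lagrangian which is affine on rank-one segments, and $\Lambda(\oF|z):=z-N(\oF)$. Then, for $R\in SO(3)$,
\begin{equation}\label{Lam}
\Lambda(R(\Id+G))=R\big(\ell(G)-Ge_1\wedge Ge_2\big).
\end{equation}
We will compare two quadratic forms on $\R^3$:
$$m(n):=\max_{E\in\mathbb S}\Big\{n\cdot\ell(E)-\frac12q(E)\Big\},\qquad m_0(n):=\max_{E\in\mathbb S,\ \widehat E=0}\Big\{n\cdot\ell(E)-\frac12q(E)\Big\}.$$
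Clearly $m_0\le m$. The second maximum is attained at a unique $E_0(n)$, which is linear in $n$, and $m_0(n)=\frac12q(E_0(n))$. We write $\tr m$ for the sum of the values of $m$ on any orthonormal basis.

The form $m$ describes a single layer, which can adjust its in-plane strain by wrinkling. The form $m_0$ describes a stack of thin layers under opposite loads, which cannot. This is the content of the next two lemmata.

\begin{lem}\label{stack}
Let $(a_1,a_2,a_3)$ be an orthonormal basis. Let $g:\R\to\R^3$ be $1$-periodic, and take each of the six values $\pm a_i$ on one of the intervals $(\frac{j-1}6,\frac j6)$, $1\le j\le6$. For every $\eta>0$ there exist $k_0$ and $t_0>0$ such that
\begin{equation}\label{lb}
\cW(\oF,b)\ge t\int_Ig(ks)\cdot\big(b(s)-N(\oF)\big)\,ds-t^2\Big(\frac13\tr m_0+\eta\Big)
\end{equation}
for all integers $k\ge k_0$, all $t\in(0,t_0]$, all $|\oF|\le2$ and all $b\in L^p(I;\R^3)$.
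\end{lem}

\begin{proof}
In the incompressible case, extend $q$ to all symmetric matrices as $q(E-\frac13(\tr E)\Id)+K(\tr E)^2$. As $K\to\infty$, the form $m_0$ of this extension tends to the original one. We therefore fix a large $K$ and work with the extension. In both cases, set $q(G):=q(\frac12(G+G^T))$ for general $G$. The polar decomposition and (\ref{N}) give
\begin{equation}\label{taylor}
W(\Id+G)\ge\tfrac12q(G)-\sigma(\rho)|G|^2\quad\text{for }|G|\le\rho,\qquad\text{with }\sigma(0^+)=0.
\end{equation}
Since $W$ is lower semicontinuous and coercive, we also have
\begin{equation}\label{dist}
W(F)\ge c\min\{d(F),d(F)^2\},\qquad d(F):=\operatorname{dist}(F,SO(3)).
\end{equation}

Let $L\ge1$ be an integer, and let $y=\oF x_\alpha+\varphi$, where $\varphi\in W^{1,p}_{\rm loc}(\R^2\times\overline I;\R^3)$ is $L$-periodic in $x_1$ and $x_2$. Denote by $\av{\cdot}$ the mean on $(0,L)^2\times I$, and put
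$$g_k:=g(kx_3),\qquad\mathcal E:=\av{W(Dy)},\qquad X:=\av{g_k\cdot(D_3y-N(\oF))}.$$
It suffices to prove that
\begin{equation}\label{goal}
\mathcal E\ge tX-t^2\big(\tfrac13\tr m_0+\eta\big),
\end{equation}
with $k_0$ and $t_0$ independent of $L$, $\oF$ and $y$. Indeed, by Proposition \ref{relax}, (\ref{goal}) then holds with $V$ in place of $W$. Applying it to $\varphi=\int_0^{x_3}b+L_j\psi_j(x_\alpha/L_j,x_3)$ gives (\ref{lb}), in view of (\ref{count}). We may assume that $\mathcal E<+\infty$.

\textit{Step 1: truncation.} Extend $\varphi$ to an even, $2$-periodic function of $x_3$. Let $B$ be the periodic set where the maximal function of $|D\varphi|$ exceeds $10$. By (\ref{dist}), $|D\varphi|\le CW(Dy)$ wherever $|D\varphi|>5$ in $\R^2\times I$. The weak $(1,1)$ inequality thus gives
$$\av{\chi_B(1+|D\varphi|)}\le C\av{|D\varphi|\chi_{\{|D\varphi|>5\}}}\le C\mathcal E.$$
Outside $B$ and a null set, $\varphi$ is $C$-Lipschitz. Its McShane extension $\tilde\varphi$ is periodic. The map $\tilde y:=\oF x_\alpha+\tilde\varphi$ satisfies $|D\tilde y|\le C$, $D\tilde y=Dy$ a.e.\ outside $B$, and
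\begin{equation}\label{trunc}
\av{|Dy-D\tilde y|}+\av{d(D\tilde y)^2}\le C\mathcal E.
\end{equation}

\textit{Step 2: rigidity.} By Theorem 3.1 of \cite{FJM}, on each of the $L^2$ unit cubes $Y$ that tile $(0,L)^2\times I$ there is a rotation $R$ with $\int_Y|D\tilde y-R|^2\le C\int_Yd(D\tilde y)^2$. We view $R$ as a piecewise constant function, and set $G:=R^TD\tilde y-\Id$ and $n:=R^Tg_k$. Then $G$ is bounded, it is a gradient on each cube, and
$$\av{|G|^2}\le C\mathcal E,\qquad\av{m_0(n)}=\tfrac13\tr m_0.$$

\textit{Step 3: linearization.} Fix a small $\rho>0$, and let $A:=\{|G|\le\rho\}\setminus B$. On $A$, (\ref{taylor}) and the convexity of $q$ give
$$W(Dy)\ge t\,q(E_0(n),G)-t^2m_0(n)-\sigma(\rho)|G|^2.$$
Outside $A$, the same inequality holds with $Ct|G|$ in place of $\sigma(\rho)|G|^2$, simply because $W\ge0$. Moreover $\av{|G|(1-\chi_A)}\le C\mathcal E/\rho$.

By the optimality of $E_0(n)$, the linear form $G\mapsto q(E_0(n),G)-n\cdot\ell(G)$ vanishes on symmetric matrices with $\widehat G=0$. It also vanishes on skew matrices. Hence it equals $S(n):\widehat G$, for some $2\times2$ matrix $S(n)$ which is linear in $n$. Therefore
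\begin{equation}\label{mid}
\mathcal E\ge t\av{n\cdot\ell(G)}+t\av{S(n):\widehat G}-\frac{t^2}3\tr m_0-C\Big(\sigma(\rho)+\frac t\rho\Big)\mathcal E.
\end{equation}

\textit{Step 4: the linear terms.} On each slice $\{x_3=\text{const}\}$, the mean of $N(D_\alpha\tilde y)$ is $N(\oF)$, by periodicity. Thus (\ref{Lam}) and (\ref{trunc}) yield
$$\av{n\cdot\ell(G)}=\av{g_k\cdot\Lambda(D\tilde y)}+O(\mathcal E)=X+O(\mathcal E).$$
On a cube $Y$, write $G=Dv$ with $\int_Yv=0$. There, $S(n)=S(R^Tg_k)$ depends on $x_3$ only, while $\widehat G$ involves only in-plane derivatives. So $\int_YS(n):\widehat G$ is a combination, with bounded coefficients, of integrals over the lateral faces of $Y$ of a component of $g_k$ times a component of $v$. Now $g_k\rightharpoonup0$ in $L^2(I)$, and the trace operator $H^1(Y)\to L^2(\partial Y)$ is compact. Hence there are numbers $\delta_k\to0$, depending only on $g$ and $q$, such that
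$$\Big|\int_YS(n):\widehat G\Big|\le\delta_k\|G\|_{L^2(Y)}.$$
It follows that $t|\av{S(n):\widehat G}|\le C\delta_kt\sqrt{\mathcal E}\le C\delta_k(t^2+\mathcal E)$.

Let $\gamma>0$. Choosing $\rho$ small, then $k$ large and $t$ small, we deduce from (\ref{mid}) that
$$(1+\gamma)\mathcal E\ge tX-t^2\big(\tfrac13\tr m_0+\gamma\big).$$
Replace $t$ by $(1+\gamma)t$ and divide by $1+\gamma$. If $\gamma$ is small enough, this is (\ref{goal}).
\end{proof}

We next recall the wrinkling construction of \cite{Pip}. Let $\oF\in\M^{3\times2}$, and let $S=s_1\otimes s_1+s_2\otimes s_2$ be a positive semidefinite $2\times2$ matrix. If $\nu$ is a unit vector with $\oF^T\nu=0$, the rank-one connected matrices $\oF\pm\nu\otimes s_1$ both have metric $\oF^T\oF+s_1\otimes s_1$. Splitting each of them again with $s_2$, we obtain $\oF_1,\dots,\oF_4$ with
\begin{equation}\label{pip1}
\oF_j^T\oF_j=\oF^T\oF+S,\qquad|\oF_j-\oF|\le2\sqrt{\tr S},\qquad N(\oF)=\frac14\sum_jN(\oF_j).
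\end{equation}
By Lemma \ref{convex}, (\ref{growth}) and $V\le W$, for any $b_1,\dots,b_4\in L^p(I;\R^3)$,
\begin{equation}\label{pip2}
\cW\Big(\oF,\frac14\sum_jb_j\Big)\le\frac14\sum_j\int_IW(\oF_j|b_j(s))\,ds.
\end{equation}
Set $P:=(e_1|e_2)\in\M^{3\times2}$.

\begin{lem}\label{single}
Let $R\in SO(3)$, $g\in\R^3$ and $\eta>0$. If $\lambda<1$ is close enough to $1$, then for all small enough $t>0$ there exists $z\in\R^3$ with
$$\cW(\lambda RP,z)-t\,g\cdot\big(z-N(\lambda RP)\big)\le-t^2\big(m(R^Tg)-\eta\big).$$
\end{lem}

\begin{proof}
Let $E\in\mathbb S$ realize $m(R^Tg)$, and put $Z:=\exp(tE)$. For small $t$, the matrix $S:=(ZP)^TZP-\lambda^2\Id_2$ is positive definite, with $\tr S\le C(1-\lambda)$. Apply the above construction to $\oF=\lambda RP$ and $S$.

Each $\oF_j$ has the same metric as $ZP$, so that $\oF_j=R_jZP$ for some $R_j\in SO(3)$. A rotation is determined by its first two columns, and (\ref{pip1}) gives $|R_j-R|\le C\sqrt{1-\lambda}$. Take $z:=\frac14\sum_jR_jZe_3$. By (\ref{pip2}) and (\ref{N}),
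$$\cW(\oF,z)\le W(Z)=\tfrac12t^2q(E)+o(t^2).$$
By (\ref{pip1}) and (\ref{Lam}),
$$g\cdot(z-N(\oF))=\frac14\sum_jg\cdot\Lambda(R_jZ)\ge t\,R^Tg\cdot\ell(E)-Ct\sqrt{1-\lambda}-Ct^2.$$
These two estimates give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonloc} i)]
We will find an orthonormal basis $(a_i)$, numbers $\mu_i$ with
$$9\eta:=\mu_1+\mu_2+\mu_3-\tr m_0>0,$$
and a matrix $\oF$ with $|\oF|\le2$, which have the following property. For all small $t>0$ and each $g=\pm a_i$, some $z\in\R^3$ satisfies
\begin{equation}\label{ub}
\cW(\oF,z)-t\,g\cdot(z-N(\oF))\le-t^2(\mu_i-\eta).
\end{equation}

\textit{Case 1: $m\ne m_0$.} Then $\tr m>\tr m_0$. By Lemma \ref{single}, we may take $a_i=e_i$, $\mu_i=m(e_i)$ and $\oF=\lambda P$, with $\lambda$ close to $1$. All incompressible materials fall under this case. Indeed, $\widehat E=0$ and $\tr E=0$ force $e_3\cdot\ell(E)=0$, whereas $e_3\cdot\ell(\operatorname{diag}(-1,-1,2))=4$. So $m_0(e_3)=0<m(e_3)$.

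\textit{Case 2: $m=m_0$, and $m$ is not constant on the unit sphere.} Every unit vector lies in a plane containing $e_3$. Hence there is a unit vector $\tau\perp e_3$ such that $m$ is not constant on the unit circle of $\tau^\perp$. Take $a_1=\tau$, $a_2=e_3\wedge\tau$, $a_3=e_3$ and $\mu_1=m(\tau)$, and let $\mu_2=\mu_3$ be the maximum of $m$ on that circle. Then $\mu_1+\mu_2+\mu_3>\tr m=\tr m_0$. Set $\oF:=\lambda(\tau\otimes\tau)P$.

Given $g=\pm a_i$, choose a rotation $R$ about $\tau$ with $m(R^Tg)=\mu_i$. Let $R':=RT$, where $T$ is the half-turn about $\tau$. Then $R'^Tg=\pm R^Tg$, and $\oF$ is the midpoint of the rank-one connected matrices $\lambda RP$ and $\lambda R'P$. Apply Lemma \ref{single} to $R$ and to $R'$, and average by means of Lemma \ref{convex}. This gives (\ref{ub}) for $\lambda$ close to $1$.

\textit{Case 3: $m(n)=m_0(n)=|n|^2/(2\kappa)$.} We show that $q$ is then exceptional, so that this case does not occur. The material is compressible, and $E_0(n)$ also realizes $m(n)$. Therefore
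\begin{equation}\label{EL}
q(E_0(n),E)=n\cdot\ell(E)\qquad\text{for all symmetric }E.
\end{equation}
Since $q(E_0(n))=|n|^2/\kappa$, polarization gives $\ell(E_0(n))=n/\kappa$. For any $E$, the matrix $E':=E-E_0(\kappa\ell(E))$ satisfies $\ell(E')=0$ and $\widehat{E'}=\widehat E$, so it is a linear function of $\widehat E$. By (\ref{EL}), $q(E)=q(E')+\kappa|\ell(E)|^2$, which is (\ref{exc}).

\textit{Conclusion.} Enumerate the vectors $\pm a_i$ as $g_j$, $j\in\mathbb Z/6\mathbb Z$. For $i\in\mathbb Z/6\mathbb Z$, let $g^i$ be the $1$-periodic function equal to $g_{i+j}$ on $(\frac{j-1}6,\frac j6)$. Fix $k$ and $t$ so that (\ref{ub}) holds and Lemma \ref{stack} applies to all six functions $g^i$. Let $z_j$ be associated with $g_j$ by (\ref{ub}), and let $b^i(s):=z_j$ wherever $g^i(ks)=g_j$. Comparing (\ref{lb}) with the average of the six inequalities (\ref{ub}), we get
\begin{equation}\label{gap}
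\cW(\oF,b^i)\ge\frac16\sum_j\cW(\oF,z_j)+\eta t^2\qquad\text{for every }i.
\end{equation}
On the other hand, for a.e.\ $s$ the list $(b^i(s))_i$ is a permutation of $(z_j)_j$. If $\cJ$ were local, we would thus have $\sum_i\cJ(u,b^i)=\sum_j\cJ(u,z_j)$ for $u=\oF x_\alpha$. Since $\cJ(u,b)=|\omega|\,\cW(\oF,b)$ when $b=b(x_3)$, this contradicts (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonloc} ii)]
Let $q$ be given by (\ref{exc}). The model is the density $\frac18q_2(\oF^T\oF-\Id_2)+\frac\kappa2|z-N(\oF)|^2$, which has to be modified at infinity so as to satisfy (\ref{H}).

\textit{Step 1: the in-plane part.} Let $H$ be a convex Lipschitz function on symmetric $2\times2$ matrices, equal to $\frac18q_2$ near $0$ and positive elsewhere. For positive semidefinite $A$, set
$$h(A):=\max\big\{H(A-\Id_2),\ K\big((\tr A)^{p/2}-3^{p/2}\big)\big\}.$$
We choose $K$ so large that the second term dominates whenever $\tr A\ge M_1$, for some $M_1$. The function $h$ is convex. Define
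$$h_0(\oF):=\min_{S\ge0}h(\oF^T\oF+S).$$
As $\oF\mapsto\oF^T\oF$ is convex for the order of symmetric matrices, $h_0$ is convex. If $|\oF|^2\ge M_1$, the minimum is attained at $S=0$. If $|\oF|^2<M_1$, any minimizer satisfies $\tr(\oF^T\oF+S)\le M$, for some fixed $M\ge2$.

\textit{Step 2: the transverse part.} Let $\chi$ be a smooth function, equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$, and put $\Psi(g):=\chi(|g|/\rho)g$. Let $\gamma$ be the strictly convex $\mathcal C^1$ function on $\R^3$ which equals $|g|^2/(2\kappa)$ for $|g|\le2\rho$ and has the form $a|g|^{p'}+a'$ for $|g|\ge2\rho$. Since $|D^2\Psi|\le C/\rho$, we can fix $\rho$ so large that $\gamma+\Psi\cdot w$ is strictly convex for all $|w|\le M$. Define
$$\Theta(z,w):=\sup_{g\in\R^3}\big\{g\cdot z-\gamma(g)-\Psi(g)\cdot w\big\},\qquad W(\oF|z):=h(\oF^T\oF)+\Theta(z,N(\oF)).$$
The function $\Theta$ is convex and nonnegative, and it is positive if $z\ne w$. Restricting the supremum to $|g|\ge2\rho$ gives $\Theta\ge c|z|^p-C$, while $\Theta\le C(1+|z|^p+|w|)$. As $p\ge2$, (\ref{H}) holds with $\theta\equiv0$.

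If $|w|\le M$, the supremum is attained at the unique solution $g=g(z,w)$ of
\begin{equation}\label{crit}
z=D\gamma(g)+D\Psi(g)^Tw,
\end{equation}
which is continuous in $z$. In particular, $\Theta(z,w)=\frac\kappa2|z-w|^2$ if moreover $\kappa|z-w|<\rho$. Together with (\ref{Lam}) and the radial symmetry of $\gamma$ and $\Psi$, this shows that $W$ satisfies (\ref{N}) with the prescribed $q$.

\textit{Step 3: locality.} Let $f(\oF|z):=h_0(\oF)+\Theta(z,N(\oF))$. We claim that
$$\cW(\oF,b)=\int_If(\oF|b(s))\,ds.$$
The function $f$ is polyconvex and $f\le W$, so $f\le V$. Applying Jensen's inequality on each slice in (\ref{count}) gives the inequality $\ge$.

If $|\oF|^2\ge M_1$, then $f(\oF|\cdot)=W(\oF|\cdot)$ and (\ref{growth}) gives the inequality $\le$. Otherwise, take $\oF_1,\dots,\oF_4$ as in (\ref{pip1}) for an optimal $S$. The vectors $w_j:=N(\oF_j)$ and their mean $w=N(\oF)$ have norm at most $M$. Set
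$$g(s):=g(b(s),w),\qquad b_j(s):=b(s)+D\Psi(g(s))^T(w_j-w).$$
Then $b_j\in L^p$ and $\frac14\sum_jb_j=b$. By (\ref{crit}), the same $g(s)$ realizes each $\Theta(b_j(s),w_j)$, whence $\frac14\sum_j\Theta(b_j,w_j)=\Theta(b,w)$. Since $h(\oF_j^T\oF_j)=h_0(\oF)$, the claim follows from (\ref{pip2}).
\end{proof}

\begin{rem}
If a compressible material satisfies $q(\Id,e_3\otimes e_3)\ge0$, then $m\ne m_0$. Otherwise (\ref{EL}) would hold, and $E_0$ would map $\R^3$ onto $\{\widehat E=0\}$. Choosing $n$ with $E_0(n)=e_3\otimes e_3$, we would get $q(\Id,e_3\otimes e_3)=-n_3=-q(e_3\otimes e_3)<0$.

For isotropic materials, and for cubic ones in any orientation, $q(\Id,\cdot)$ is a positive multiple of the trace. All of them thus fall under Case 1, and locality already fails at slightly compressed states $\oF=\lambda P$. This applies to the neo-Hookean materials mentioned in the introduction. It also applies to $W=\operatorname{dist}^2(\cdot,SO(3))$, for which $\tr m=7/4$ and $\tr m_0=5/4$. The latter density is continuous with standard quadratic growth, so that the conjecture of \cite{BFM2} holds in its original setting.
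\end{rem}

\section{Averaged models obtained as particular cases}

We return to a general heterogeneous $W$, and set
$$\cQ^*W(x_0;\oF|z):=\inf\Big\{\cW(x_0;\oF,b):\int_Ib=z\Big\},\qquad\underline W(x_0;\oF):=\inf_b\cW(x_0;\oF,b).$$
In view of (\ref{cell}), these are the cell formulas of Section 3 and of Proposition 4.1 in \cite{BF}. The next result extends Theorems 3.4 and 2.3 of that paper to all densities satisfying (\ref{H}).

\begin{prop}
For the convergence $u_\e\to u$ and $\int_I\e^{-1}D_3u_\e\,dx_3\rightharpoonup\overline b$ in $L^p$, the $\Gamma$-limit of $J_\e$ is $\int_\omega\cQ^*W(x_\alpha;D_\alpha u|\overline b)\,dx_\alpha$. For the sole convergence $u_\e\to u$ in $L^p$, it is $\int_\omega\underline W(x_\alpha;D_\alpha u)\,dx_\alpha$. Both limits equal $+\infty$ if $u\notin W^{1,p}(\omega;\R^3)$.
\end{prop}

\begin{proof}
The lower bounds follow from compactness and Theorem \ref{main} i). For the first upper bound, let $\{\zeta_j\}$ be dense among the elements of $L^p(I;\R^3)$ with zero mean, and let $\delta>0$. Let $j(x_\alpha)$ be the first index such that
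$$\cW(x_\alpha;D_\alpha u,\overline b(x_\alpha)+\zeta_j)\le\cQ^*W(x_\alpha;D_\alpha u|\overline b)+\delta.$$
The field $b(x):=\overline b(x_\alpha)+\zeta_{j(x_\alpha)}(x_3)$ is measurable, and it belongs to $L^p(\Omega;\R^3)$ by (\ref{growth}). Apply Theorem \ref{main} ii) to $(u,b)$, and diagonalize as $\delta\to0$. The second upper bound is obtained in the same way, from a dense sequence of $L^p(I;\R^3)$.
\end{proof}

\begin{rem}
Jacobian constraints with $p\ge3$ are not covered here, and we do not know whether the heterogeneous membrane limit then has an integral representation. The restriction $p<3$ enters only through (B), which fails for $p\ge3$. The constraint bears on the pointwise Jacobian, and recovery sequences may exhibit diffuse cavitation. This plays no role in the proofs when $\theta\equiv0$, in which case Theorem \ref{main} and Theorem \ref{nonloc} i) hold for every $1<p<\infty$.
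\end{rem}

\end{document}
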